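\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all]{xy}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Ac}{\mathcal{A}}
\newcommand{\Bc}{\mathcal{B}}
\newcommand{\Ec}{\mathcal{E}}
\newcommand{\Pc}{\mathcal{P}}
\newcommand{\Arr}{\mathsf{Arr}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}_2}
\newcommand{\zero}{\mathbf{0}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\rL}{\mathrel{L}}
\newcommand{\tth}{\tilde\theta}

\begin{document}

\title{Towers of higher central extensions and Hopf formulae without the Mal'tsev condition}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\setcounter{section}{-1}
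\begin{abstract}
\noindent
We determine when the passage from a strongly Birkhoff subcategory to its category of central extensions can be iterated. The process may break down after any prescribed number of steps, but it never does in a congruence modular variety. As applications, the higher central extensions of such a variety are described by commutators, and Hopf formulae are obtained without any Mal'tsev assumption, among them one for the homotopy groups of rack spaces.
\end{abstract}

\section{Introduction}

In 1991 Janelidze answered a question of Brown by applying Galois theory twice \cite{Jan}. The reflection of groups into abelian groups determines the central extensions. These are reflective among all extensions, and this second reflection determines the double central extensions. The step can be repeated. One obtains a \emph{tower} $\Bc=\Bc_0,\Bc_1,\Bc_2,\dots$, in which $\Bc_{n+1}$ consists of the extensions that are central with respect to $\Bc_n$. The reflections into the $\Bc_n$ provide the denominators of Brown and Ellis's Hopf formulae \cite{BE}. Everaert, Gran and Van der Linden constructed such a tower over any Birkhoff subcategory of a semi-abelian category \cite{EGV}, and Everaert did so in exact Mal'tsev categories \cite{EvM}.

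What keeps the construction going is that every $\Bc_n$ is \emph{strongly Birkhoff}. For a subvariety, this means that its verbal congruences permute with all congruences. The condition holds in many situations that are far from Mal'tsev: for instance, for the abelian algebras in a congruence modular variety, and for the trivial racks among all racks. It is then natural to ask:
\begin{quote}
\emph{If $\Bc$ is strongly Birkhoff, are all the $\Bc_n$ strongly Birkhoff? If not, when are they?}
\end{quote}
The difficulty is raised by Renaud in \cite{Ren1}. Renaud and Van der Linden \cite{RV} develop higher Galois theory in exact categories, and obtain the weaker Birkhoff property at the next level. They point out, in their Section~2, that they have no general result on the strong one. The aim of the present article is to answer the question. We prove the following.
\begin{itemize}
\item When there are enough projectives, $\Bc_1,\dots,\Bc_n$ are strongly Birkhoff if and only if $n$ explicit conditions hold in the ground category (Theorem~\ref{criterion}).
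\item No finite number of these conditions implies the others. For every $k\geq1$ there is a variety in which $\Bc_0,\dots,\Bc_{k-1}$ are strongly Birkhoff and $\Bc_k$ is not (Theorem~\ref{finite}).
\item A weak form of Gumm's Shifting Lemma makes the tower infinite, with no assumption on projectives (Theorem~\ref{tower}). This covers every strongly Birkhoff subvariety of a congruence modular variety, and also racks, quandles and Kan complexes.
\item In any variety, an infinite tower gives Hopf formulae. They are independent of the presentation and compute the derived functors of the reflector (Theorems~\ref{invariance} and~\ref{derived}).
\end{itemize}

To give an impression of the outcome, consider a threefold extension in a congruence modular variety. Let $\alpha,\beta,\gamma$ be the kernel congruences at its initial vertex, and $\one$ the largest congruence. By Theorem~\ref{modular}, the extension is central with respect to the abelian algebras precisely when
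\[
[\alpha\cap\beta\cap\gamma,\one]\vee[\alpha\cap\beta,\gamma]\vee[\alpha\cap\gamma,\beta]\vee[\beta\cap\gamma,\alpha]\vee[\alpha,\beta,\gamma]
\]
is trivial. In dimension one, the corresponding description is due to Gran \cite{Gran}. In dimension two it was known for Mal'tsev varieties \cite{GR} and exact Mal'tsev categories \cite{EV}. In higher dimensions, Rodelo and Van der Linden \cite{RoV1} treat semi-abelian categories with the ``Smith is Huq'' property, and suggest higher commutators for those without it.

Our method is that of Everaert's article \cite{Ev}. One isolates axioms that are inherited by the category of arrows. A statement about $n$-fold extensions then becomes one about simple extensions, or about $(n-1)$-fold extensions of extensions. The axioms of \cite{Ev} are not available to us, since outside the Mal'tsev context a split epimorphism of extensions need not be a double extension. The main point is to find other axioms that reproduce themselves. We also borrow from \cite{Ev} the induction step in the proof of Theorem~\ref{invariance}. The idea of building a reflection by descent from sufficiently many good objects goes back to \cite{CJKP}.

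For racks and quandles, coverings and double coverings are studied in \cite{Eis,Ren1,Ren2}, the tower is treated in \cite{RV}, and a description of the coverings in all dimensions is announced in \cite{Ren1}. We include short proofs of what we need. What we claim as new in this example is the Hopf formula of Corollary~\ref{rackhopf}.

Throughout, $\Ac$ is a Barr-exact category. We write $R[f]$ for the kernel pair of $f$ and $\zero$ for the equality relation. We argue with elements, as Barr's embedding theorem permits \cite{Barr}. The reader may take $\Ac$ to be a variety of many-sorted algebras.

\section{Higher extensions}

For a class $\Ec$ of arrows, let $\Ec^-$ be the class of their domains and codomains, and $\Ac_\Ec$ the corresponding full subcategory of $\Ac$.

\begin{definition}\label{ext}
A class $\Ec$ of regular epimorphisms is a \emph{class of extensions} when
\begin{enumerate}
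\item it contains every isomorphism with domain or codomain in $\Ec^-$;
\item it is closed under composition;
\item the pullback of an extension along an arrow of $\Ac_\Ec$ is an extension;
\item an arrow of $\Ac$ is an extension as soon as its pullback along some extension is one.
\end{enumerate}
\end{definition}

The class of all regular epimorphisms is an example, and is understood when no other class is named.

Let $f\colon A\to B$ and $f'\colon A'\to B'$ be arrows. A morphism $(h,k)\colon f\to f'$ of the exact category $\Arr\Ac$ is a \emph{double extension} when $f$, $f'$, $h$, $k$ and the \emph{comparison} $r\colon A\to B\times_{B'}A'$ are extensions. By (2) and (3), it suffices that $f'$, $k$ and $r$ be extensions. We denote the class of double extensions by $\Ec^1$, so that $(\Ec^1)^-=\Ec$.

\begin{proposition}
$\Ec^1$ is a class of extensions in $\Arr\Ac$.
\end{proposition}
\begin{proof}
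Condition (1) is clear. The comparison of a composite is the first comparison followed by a pullback of the second, which gives (2). Now pull back any $(h,k)\colon f\to f'$ along $(u,v)\colon g\to f'$, where $f'$ and $g\colon C\to D$ are extensions. The lower component of the result is $v^*k$. Its comparison is the pullback of $r$ along $1\times u\colon B\times_{B'}C\to B\times_{B'}A'$. This gives (3). For (4), suppose that $(u,v)$ and the pullback are double extensions. Then $k\in\Ec$ by (4) for $\Ec$. Hence $1\times u\in\Ec$, and so $r\in\Ec$.
\end{proof}

Put $\Ec^0=\Ec$ and $\Ec^{n+1}=(\Ec^n)^1$. An \emph{$n$-fold extension} is an object of $(\Ec^n)^-$. Writing $n=\{0,\dots,n-1\}$, we regard it as a cube $A=(A_S)_{S\subseteq n}$ with arrows $A_S\to A_T$ for $T\subseteq S$. Its initial vertex is $A_n$, and we write $a_i\colon A_n\to A_{n\setminus\{i\}}$. By definition, an $(n+1)$-fold extension is both an $\Ec^n$-extension $A^+\to A^-$, pointing in the last direction, and an $n$-fold $\Ec^1$-extension whose vertices are the arrows in direction $0$.

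We shall use the following description, which depends only on (1)--(3).

\begin{lemma}[{\cite[Proposition 1.16]{EGoV}}]\label{limits}
An $n$-cube $A$ in $\Ac_\Ec$ is an $n$-fold extension if and only if, for every non-empty $S\subseteq n$, the comparison $A_S\to\partial_SA=\lim_{T\subsetneq S}A_T$ is an extension.
\end{lemma}

In particular, the notion is independent of the order of the directions, and every face of an extension is an extension. The limits $\partial_SA$ are iterated pullbacks along extensions, so an $n$-fold extension can be built one vertex at a time.

\section{Higher central extensions}

Let $\Bc$ be a full and replete reflective subcategory of $\Ac_\Ec$, with reflector $I$ and unit $\eta$. As in \cite{EGV,Ev}, it is \emph{strongly ($\Ec$-)Birkhoff} if the square
\[
\xymatrix{A\ar[r]^{\eta_A}\ar[d]_f&IA\ar[d]^{If}\\ B\ar[r]_{\eta_B}&IB}
\]
is a double extension for every extension $f$. We assume this from now on, and write $L(A)$, or just $L$, for $R[\eta_A]$. Every arrow of $\Ac_\Ec$ preserves $L$. Moreover, we have the \emph{lifting property}:
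\begin{quote}
if $f$ is an extension and $f(x)\rL b$, then $b=f(y)$ for some $y$ with $x\rL y$.
\end{quote}

An extension $f$ is \emph{trivial} if the square is a pullback, that is, if $L(A)\cap R[f]=\zero$. It is \emph{central} if its pullback along some extension is trivial \cite{JK}.

\begin{definition}
Put $\Bc_0=\Bc$. If $\Bc_n$ is strongly $\Ec^n$-Birkhoff, let $\Bc_{n+1}$ be the category of $\Ec^n$-extensions that are central with respect to $\Bc_n$. Its objects are the \emph{$(n+1)$-fold central extensions}. The \emph{height} of the tower is the largest $n$ for which $\Bc_0,\dots,\Bc_n$ are strongly Birkhoff. If there is no largest $n$, the tower is \emph{infinite}.
\end{definition}

The following notion replaces the Mal'tsev condition.

\begin{definition}
An object $P\in\Ec^-$ is \emph{shifting} if, for all extensions $P\to B\leftarrow A$ and all elements $(q,x)$, $(q,y)$, $(q',x)$ of $P\times_BA$,
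\[
(q,x)\rL(q,y)\quad\text{implies}\quad(q',x)\rL(q',y).
\]
A class contains \emph{enough} objects if every object of $\Ec^-$ is the codomain of an extension with domain in the class.
\end{definition}

For an extension $f\colon A\to B$, we define a relation on $A$ by
\begin{equation}\label{L1}
L^1(f)=\{(x,y)\in R[f]\mid (x,x)\rL(x,y)\text{ in }R[f]\}.
\end{equation}
This is an unpointed form of the object $[f]_1$ of \cite{EGV,Ev}. It is preserved by morphisms of extensions, and it is contained in $L(A)\cap R[f]$.

\begin{lemma}\label{local}
Let $u\colon P\to A$ and $f\colon A\to B$ be extensions, with $P$ shifting. For $(q,x)$ and $(q,y)$ in $P\times_BA$, we have $(q,x)\rL(q,y)$ if and only if $(x,y)\in L^1(f)$.
\end{lemma}
\begin{proof}
Suppose $(q,x)\rL(q,y)$, and choose $q'$ with $u(q')=x$. Then $(q',x)\rL(q',y)$. Applying $u\times1$, we find $(x,x)\rL(x,y)$.

Conversely, suppose $(x,x)\rL(x,y)$. Lifting along $P\times_BA\times_BA\to A\times_BA$ gives a $q'$ with $(q,x,x)\rL(q',x,y)$. The two projections to $P\times_BA$ yield $(q,x)\rL(q',x)$ and $(q,x)\rL(q',y)$. Hence $(q',x)\rL(q',y)$, and we may shift $q'$ back to $q$.
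\end{proof}

\begin{proposition}\label{step}
If there are enough shifting objects, then $\Bc_1$ is strongly $\Ec^1$-Birkhoff. The reflection of $f\colon A\to B$ is the induced arrow $\bar f\colon\bar A=A/L^1(f)\to B$.
\end{proposition}
\begin{proof}
Choose an extension $P\to A$ with $P$ shifting. By Lemma~\ref{local}, $L^1(f)$ is an equivalence relation. Moreover, the quotients of $P\times_BA$ on the two sides of
\begin{equation}\label{descent}
P\times_B\bar A\;\cong\;P\times_{IP}I(P\times_BA)
\end{equation}
have the same kernel pair, so they are indeed isomorphic. The right hand side is an extension of $P$. It is trivial, since $L$ is the equality on objects of $\Bc$. By \ref{ext}(4), $\bar f$ is an extension, and it is central. The pullback of $A\to\bar A$ along the extension $P\times_B\bar A\to\bar A$ is the comparison of the reflection square of $P\times_BA\to P$. Hence $A\to\bar A$ is an extension, and $f\to\bar f$ is a double extension.

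The construction commutes with pullback along any extension $C\to B$. To see this, choose an extension $P\to C\times_BA$ with $P$ shifting. Lemma~\ref{local} then computes both relations $L^1$ in the same object $P\times_C(C\times_BA)=P\times_BA$. A trivial extension has $L^1=\zero$, so it follows that a central one has $L^1=\zero$ too. Since morphisms preserve $L^1$, we conclude that $f\to\bar f$ is the reflection into $\Bc_1$.

Now let $f\to f'$ be a double extension, with comparison $r\colon A\to D=B\times_{B'}A'$. By the previous paragraph, the reflection of $D\to B$ has domain $\bar D=B\times_{B'}\overline{A'}$. Thus the comparison of $\bar f\to\overline{f'}$ is $\bar r\colon\bar A\to\bar D$. The comparison of the reflection square in $\Arr\Ac$ is $(c,1_B)$, where
\[
c\colon A\to A'\times_{\overline{A'}}\bar A=D\times_{\bar D}\bar A.
\]
It remains to show that $\bar r$ and $c$ are extensions. Both are arrows between extensions of $B$, so by \ref{ext}(4) we may check this after pulling back along $P\to B$. As $P\to A\to D$ is an extension, \eqref{descent} holds for $D$ as well as for $A$. Therefore $\bar r$ becomes a pullback of the extension $I(1_P\times r)$, while $c$ becomes
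\[
P\times_BA\to(P\times_BD)\times_{I(P\times_BD)}I(P\times_BA).
\]
This is the comparison of the reflection square of the extension $1_P\times r$.
\end{proof}

One closure property makes the hypothesis hereditary.

\begin{theorem}\label{tower}
Let $\Pc$ be a class of shifting objects that contains enough objects. Suppose that $P\times_{P''}P'\in\Pc$ whenever $P\to P''\leftarrow P'$ are extensions between objects of $\Pc$. Then the class $\Pc^1$ of extensions between objects of $\Pc$ has the same properties with respect to $\Ec^1$ and $\Bc_1$. Consequently, the tower is infinite.
\end{theorem}
\begin{proof}
Given an extension $A\to B$, choose extensions $P_0\to B$ and $P_1\to P_0\times_BA$ with $P_0,P_1\in\Pc$. This shows that $\Pc^1$ contains enough objects. It is closed under the required pullbacks because these are computed pointwise.

We must prove that any $\pi\colon P_1\to P_0$ in $\Pc^1$ is shifting. Consider double extensions $\pi\to b\leftarrow a$, with $a\colon A_1\to A_0$ and $b\colon B_1\to B_0$. Their pullback is
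\[
g\colon Q_1=P_1\times_{B_1}A_1\longrightarrow Q_0=P_0\times_{B_0}A_0.
\]
By Proposition~\ref{step}, the kernel pair of the unit at $g$ is $L^1(g)$ on $Q_1$ and $\zero$ on $Q_0$. So only $Q_1$ needs attention. Choose an extension $T\to Q_1$ with $T\in\Pc$, and put
\[
Y=T\times_{P_0}P_1,\qquad D=A_0\times_{B_0}B_1.
\]
Then $Y\in\Pc$. The arrow $Y\to Q_0\times_{P_0}P_1=A_0\times_{B_0}P_1\to D$ is a composite of pullbacks of extensions, and $A_1\to D$ is the comparison of $a\to b$. Hence both are extensions. Moreover,
\[
T\times_{Q_0}Q_1=Y\times_DA_1.
\]

Suppose that $(p,x)$ and $(p,y)$ are related by $L^1(g)$, and that $(p',x)\in Q_1$. Choose $t$ over $g(p,x)$ and $t'$ over $g(p',x)$ in $T$. By Lemma~\ref{local}, $(t,p,x)\rL(t,p,y)$. The elements $(t,p)$ and $(t',p')$ have the same image in $D$, and $Y$ is shifting. So $(t',p',x)\rL(t',p',y)$. By Lemma~\ref{local} again, $(p',x)$ and $(p',y)$ are related by $L^1(g)$.

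The last assertion follows by induction from Proposition~\ref{step}.
\end{proof}

Recall that $\Ac$ is a \emph{Gumm category} \cite{BG} if it satisfies the Shifting Lemma: whenever $R\cap S\leq T$ for equivalence relations $R,S,T$, and $aRb$, $cRd$, $aSc$, $bSd$ and $aTb$, we have $cTd$. Exact Mal'tsev and Goursat categories are examples. A variety is a Gumm category if and only if it is congruence modular \cite{Gumm}.

\begin{corollary}\label{gumm}
In an exact Gumm category, and in particular in a congruence modular variety, every strongly Birkhoff subcategory has an infinite tower.
\end{corollary}
\begin{proof}
Apply the Shifting Lemma to the kernel pairs of the two projections of $P\times_BA$ and to $T=L$. It shows that every object is shifting.
\end{proof}

\begin{example}\label{solvable}
In a congruence modular variety, let $\Bc$ be a subvariety whose algebras are solvable of class at most $c$. For instance, take the abelian algebras, for which $L=[\one,\one]$. We have $\alpha\circ\beta\subseteq[\alpha,\alpha]\circ\beta\circ\alpha$ for all congruences \cite[Chapter 6]{FM}. Using this $c$ times gives $\alpha\circ L\subseteq L\circ\alpha$. Hence $\Bc$ is strongly Birkhoff, and its tower is infinite.
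\end{example}

\begin{example}\label{racks}
A \emph{rack} is a set with an operation $\triangleleft$ whose right translations are automorphisms. The group $G(A)=\langle e_a\mid e_{a\triangleleft b}=e_b^{-1}e_ae_b\rangle$ acts on $A$ by $x\cdot e_a=x\triangleleft a$. Let $\Bc$ be defined by $x\triangleleft y=x$. Then $L$ is the orbit relation. Since $G$ preserves surjections, $\Bc$ is strongly Birkhoff.

Let $\Pc$ consist of the racks $P$ such that any element of $G(P)$ with a fixed point acts trivially. This class is closed under products and subracks. It contains the free racks, on which $G$ acts freely. Its members are shifting: if $(q,x)\cdot g=(q,y)$, then $(q',x)\cdot g=(q',y)$. So Theorem~\ref{tower} applies. For \emph{quandles}, where $x\triangleleft x=x$, use instead the subgroup of elements of degree zero. It has the same orbits, and it acts freely on free quandles \cite{Ren1}.
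\end{example}

\begin{example}
In simplicial sets, the surjective Kan fibrations between Kan complexes form a class of extensions. The discrete complexes are strongly Birkhoff, with $I=\pi_0$. Let $\Pc$ consist of the Kan complexes with contractible components. Path fibrations show that it contains enough objects, and it is closed under pullbacks of fibrations. For $P\in\Pc$, two vertices $(q,x)$ and $(q,y)$ are connected in $P\times_BA$ exactly when $x$ and $y$ are connected in their fibre over $B$. So $P$ is shifting, and this tower is infinite too.
\end{example}

\section{Symmetry and commutators}

In this section we suppose that there are enough shifting objects at every level, as is the case under Theorem~\ref{tower}. By Proposition~\ref{step}, the reflection of an $n$-fold extension $A$ into $\Bc_n$ alters only the initial vertex. We write $L^n(A)$ for the equivalence relation on $A_n$ that is divided out, so that $L^0=L$ and $L^{n+1}=(L^n)^1$.

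As in \cite{RoV2}, let $\square A$ be the object of families in $A_n$ indexed by $\{0,1\}^n$, in which neighbours in direction $i$ are related by $R[a_i]$. We write $\langle x,y\rangle$ for the family with value $y$ at $(1,\dots,1)$ and value $x$ elsewhere.

\begin{proposition}\label{symmetry}
We have $(x,y)\in L^n(A)$ if and only if $\langle x,y\rangle\in\square A$ and $\langle x,x\rangle\rL\langle x,y\rangle$ in $\square A$. Hence $L^n(A)$ is independent of the order of the directions, and it is contained in
\[
K(A)=L(A_n)\cap\bigcap_{i<n}R[a_i].
\]
\end{proposition}
\begin{proof}
For $n=0$ there is nothing to prove. If $A$ is an extension $f\colon A^+\to A^-$ of $n$-fold extensions, then $R[f]$ is an $n$-fold extension with $\square R[f]=\square A$. Now apply \eqref{L1} to $L^n$, and the induction hypothesis to $R[f]$.
\end{proof}

The symmetry of centrality itself is known \cite{Ev,RV}. We now compute $L^n$ in two examples.

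In a congruence modular variety we use Bulatov's commutators $[\alpha_1,\dots,\alpha_k]$, for $k\geq2$, and the following results.
\begin{enumerate}
\item[(a)] They are symmetric, preserve joins in each variable, lie below each argument, and do not decrease when an argument is omitted. They are preserved by direct images of congruences along surjections \cite{Mo1}.
\item[(b)] For congruences $\alpha_1,\dots,\alpha_k$ on $X$, let $c_i(a,b)\in X^{\{0,1\}^k}$ take the value $a$ where the $i$-th coordinate is $0$, and $b$ elsewhere. Let $\Gamma(\alpha_1,\dots,\alpha_k)$ be the least subalgebra that contains $c_i(a,b)$ for all $i$ and $(a,b)\in\alpha_i$, and that is a symmetric and transitive relation between the two faces in each direction. Then $(x,y)\in[\alpha_1,\dots,\alpha_k]$ if and only if $\langle x,y\rangle\in\Gamma(\alpha_1,\dots,\alpha_k)$. (This describes the hypercommutator of \cite{Mo2}, which equals Bulatov's commutator in modular varieties by \cite{Mo3}.) In particular, a homomorphism that maps each $\alpha_i$ into $\beta_i$ maps $[\alpha_1,\dots,\alpha_k]$ into $[\beta_1,\dots,\beta_k]$.
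\item[(c)] Regard a congruence $R$ as an algebra, and let $D_\alpha$ be the congruence on $R$ generated by the pairs $((a,a),(b,b))$ with $(a,b)\in\alpha$. Then $(x,y)\in[\alpha,R]$ if and only if $((x,x),(x,y))\in D_\alpha$ \cite[Theorem 4.9]{FM}.
\end{enumerate}

\begin{theorem}\label{modular}
Let $\Bc$ consist of the abelian algebras of a congruence modular variety. For an $n$-fold extension $A$, put $\theta_S=\bigcap_{i\in S}R[a_i]$, with $\theta_\varnothing=\one$. Then
\[
L^n(A)=\bigvee[\theta_{S_1},\dots,\theta_{S_k}],
\]
where $k\geq2$ and $S_1,\dots,S_k$ are pairwise disjoint, possibly empty sets with union $n$. In particular, $A$ is central if and only if all these commutators vanish.
\end{theorem}

By (a), it suffices to keep $[\theta_n,\one]$ and the terms in which no $S_j$ is empty.

\begin{proof}
Call the join $J(A)$. For $n=0$ it is $[\one,\one]=L$. Assume the result for $n$, and let $A$ be an $(n+1)$-fold extension $f\colon A^+\to A^-$ with initial vertex $X$. The initial vertex of $R[f]$ is $R=\theta_{\{n\}}$. Let $\pi_1,\pi_2\colon R\to X$ be the projections, and put $\varepsilon=R[\pi_1]$. For $S\subseteq n$, let $\tth_S$ be the restriction of $\theta_S\times\theta_S$ to $R$.

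For a congruence $\nu$ on $R$, put $\nu^\flat=\{(x,y)\mid((x,x),(x,y))\in\nu\}$. By the Shifting Lemma, $\nu^\flat$ is the direct image of $\nu\cap\varepsilon$ along $\pi_2$. So $\nu^\flat=\zero$ if and only if $\nu\cap\varepsilon=\zero$. By \eqref{L1} and the induction hypothesis,
\[
L^{n+1}(A)=\mu^\flat,\qquad\text{where }\mu=\bigvee[\tth_{S_1},\dots,\tth_{S_k}].
\]

Each commutator
\begin{equation}\label{mixed}
[\tth_{S_1},\dots,\tth_{S_j}\cap\varepsilon,\dots,\tth_{S_k}]
\end{equation}
lies below $\mu\cap\varepsilon$. Its image along $\pi_2$ is $[\theta_{S_1},\dots,\theta_{S_j\cup\{n\}},\dots,\theta_{S_k}]$. Every term of $J(A)$ arises in this way, so $J(A)\leq L^{n+1}(A)$.

For the converse, note that $J(A)$ lies below every $R[a_i]$. Dividing $X$ by $J(A)$ therefore gives another $(n+1)$-fold extension, for which $J=\zero$ by (a). Since morphisms preserve $L^{n+1}$, we may assume $J(A)=\zero$, and must prove $\mu^\flat=\zero$. The commutators \eqref{mixed} now vanish.

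For every congruence $\alpha$ on $X$ we have $D_\alpha\vee\varepsilon=\pi_1^{-1}(\alpha)$. Thus $D_{\theta_S}\leq\tth_S\leq D_{\theta_S}\vee\varepsilon$, and modularity gives $\tth_S=D_{\theta_S}\vee(\tth_S\cap\varepsilon)$. By (a), $\mu$ is therefore the join of the congruences
\[
\nu=[D_{\theta_{S_1}},\dots,D_{\theta_{S_k}}].
\]

Fix one of them, and regard $\Gamma=\Gamma(\theta_{S_1},\dots,\theta_{S_k},R)$ as a subalgebra of $R^{\{0,1\}^k}$. The pairs $(u,v)$ of elements of $R$ with $c_j(u,v)\in\Gamma$ form a congruence: reflexivity comes from the generators in the last direction, symmetry and transitivity from direction $j$. This congruence contains the generators of $D_{\theta_{S_j}}$. Hence $\Gamma(D_{\theta_{S_1}},\dots,D_{\theta_{S_k}})\subseteq\Gamma$, and (b) gives
\[
\nu^\flat\leq[\theta_{S_1},\dots,\theta_{S_k},R]\leq J(A)=\zero.
\]
Put $\kappa=[\theta_{S_1},\dots,\theta_{S_k}]$. Applying the last statement of (b) to the diagonal $X\to R$ and to $\pi_1$, we find $D_\kappa\leq\nu\leq D_\kappa\vee\varepsilon$. By modularity, $\nu=D_\kappa\vee(\nu\cap\varepsilon)=D_\kappa$. So $[\kappa,R]=\nu^\flat=\zero$ by (c).

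Finally, let $\lambda$ be the join of all these $\kappa$. Then $\mu=D_\lambda$, and $\mu^\flat=[\lambda,R]=\bigvee[\kappa,R]=\zero$.
\end{proof}

For an $n$-fold extension $A$ of racks or quandles and $a\in\square A$, define $w(a)\in G(A_n)$ as follows. If $n=0$, put $w(a)=e_a$. Otherwise put $w(a)=w(a')w(a'')^{-1}$, where $a'$ and $a''$ are the two faces of $a$ in the last direction. Let $N(A)$ be the subgroup generated by the $w(a)$. It is normal, because $g^{-1}w(a)g=w(a\cdot g)$.

\begin{proposition}\label{rackcentral}
In the situation of Example~\ref{racks}, $L^n(A)$ is the orbit relation of $N(A)$.
\end{proposition}
\begin{proof}
This holds for $n=0$. Let $A$ be an extension $f$ of $n$-fold extensions. The generator of $N(R[f])$ given by $a\in\square A=\square R[f]$ acts on pairs as $(w(a'),w(a''))$. The generator given by $(a',a')$ acts as $(w(a'),w(a'))$. So $(x,x)$ and $(x,x\cdot w(a))$ lie in one orbit of $N(R[f])$. By induction and \eqref{L1}, $(x,x\cdot w(a))\in L^{n+1}(A)$.

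Conversely, let $(x,y)\in L^{n+1}(A)$. By induction, $(x,y)=(x\cdot g',x\cdot g'')$, where $g'$ is a word in elements $w(a')$ and $g''$ is the same word in the corresponding $w(a'')$. Then $g'^{-1}g''\in N(A)$ and $y=x\cdot g'^{-1}g''$.
\end{proof}

\section{The height of the tower}

An object of $\Ec^-$ is \emph{projective} if arrows out of it lift along extensions. From now on we assume that there are enough projectives.

\begin{lemma}\label{proj}
There are enough $\Ec^n$-projective objects. They are the $n$-fold extensions all of whose vertices are projective.
\end{lemma}
\begin{proof}
It suffices to treat $n=1$. An extension between projectives is projective: lift the lower component first, and then the upper one along the comparison. There are enough of these, as in the proof of Theorem~\ref{tower}. Any projective is a retract of one of them.
\end{proof}

\begin{proposition}\label{onestep}
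The following properties are equivalent:
\begin{enumerate}
\item $\Bc_1$ is strongly Birkhoff;
\item every projective object is shifting;
\item for every double extension $(h,k)\colon p\to f$ with $p\colon P_1\to P_0$ projective, $L(P_1)\cap R[p]$ permutes with $R[h]$.
\end{enumerate}
If they hold, then $L^1(f)=L(A)\cap R[f]$ for every extension $f\colon A\to P$ with $P$ projective.
\end{proposition}
\begin{proof}
By Proposition~\ref{step}, (2) implies (1). Assume (1). The lower component of the unit at an extension $f\colon A\to B$ is invertible, because $f\to1_B$ factors through the unit. Let $\Lambda(f)$ be the kernel pair of the upper component.

Let $f\colon A\to P$ have a projective codomain. If $f$ is central, then it is trivial. Indeed, if $g^*f$ is trivial, a section of $g$ embeds $f$ into $g^*f$, whence $L(A)\cap R[f]=\zero$. Applying this to the reflection of an arbitrary $f\colon A\to P$ gives $L(A)\cap R[f]\leq\Lambda(f)$. Equality holds, because $f$ factors through the trivial extension $P\times_{IP}IA\to P$.

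Now let $P\to B$ and $f\colon A\to B$ be extensions, with $P$ projective. The pullback square is a double extension from $\pi\colon P\times_BA\to P$ to $f$. If $(q,x)\rL(q,y)$, then this pair lies in $\Lambda(\pi)$, so $(x,y)\in\Lambda(f)$. Lifting at $(q',x)$ gives an element $(q'',y)$ related to $(q',x)$ by $\Lambda(\pi)=L\cap R[\pi]$. Then $q''=q'$. This proves (2). The final assertion follows, as $\Lambda=L^1$ by Proposition~\ref{step}.

It remains to compare (2) and (3). A double extension as in (3) amounts to extensions $P_0\to B\leftarrow A$ and $P_1\to P_0\times_BA$. Let $z\in P_1$ lie over $(q,x)$. By the lifting property, $(q,x)\rL(q,y)$ if and only if $y$ lies in the image under $h$ of the $(L\cap R[p])$-class of $z$. So shifting in $P_0\times_BA$ says that this image depends only on $h(z)$. That is the permutability in (3).
\end{proof}

Recall that $K(P)=L(P_n)\cap\bigcap_{i<n}R[p_i]$ is defined in terms of $\Ac$ and $\Bc$ alone.

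\begin{theorem}\label{criterion}
The tower has height at least $m$ if and only if the following condition holds for $1\leq n\leq m$:
\begin{itemize}
\item[$(C_n)$] for every $\Ec^n$-extension $h\colon P\to A$ such that all vertices of $P$ are projective, $K(P)$ permutes with the kernel pair of $h\colon P_n\to A_n$.
\end{itemize}
In that case $L^n(P)=K(P)$ for every such $P$ and every $n\leq m$.
\end{theorem}
\begin{proof}
For $m=0$ there is nothing to prove. Suppose the height is at least $m-1$, and apply Proposition~\ref{onestep} to $\Bc_{m-1}$ and $\Ec^{m-1}$, using Lemma~\ref{proj}. For a projective $P\colon P^+\to P^-$, the intersection that occurs there is trivial except at the initial vertex. At that vertex it is $L^{m-1}(P^+)\cap R[p_{m-1}]$, which equals $K(P)$ by induction.
\end{proof}

\begin{lemma}\label{horn}
Suppose the height is at least $n-1$, and let $P$ be a projective $n$-fold extension. If $x,y\in P_n$ satisfy $p_i(x)\rL p_i(y)$ for all $i$, then there is a $z$ with $z\rL y$ and $p_i(z)=p_i(x)$ for all $i$. If $\Ec$ consists of all regular epimorphisms, it follows that $\eta\colon P\to IP$, formed vertexwise, is an $(n+1)$-fold extension.
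\end{lemma}
\begin{proof}
We construct $z_j$ with $z_j\rL y$ and $p_i(z_j)=p_i(x)$ for $i<j$, starting from $z_0=y$. The face of $P$ spanned at $P_n$ by the directions $0,\dots,j$ is an extension $P'\to P''$ of projective $j$-fold extensions, with initial component $p_j$. The elements $p_j(z_j)$ and $p_j(x)$ are related by $K(P'')=L^j(P'')$. Lifting gives $z_{j+1}$ over $p_j(x)$, related to $z_j$ by $L^j(P')=K(P')$. Take $z=z_n$.

Applied to the faces of $P$, this shows that each $P_S\to\partial_SP\times_{\partial_SIP}IP_S$ is a regular epimorphism. Lifting one vertex at a time, we see that $\partial_SP\to\partial_SIP$ is one as well. Hence so is $IP_S\to\partial_SIP$, and Lemma~\ref{limits} applies.
\end{proof}

We now show that the tower can stop at any height. A \emph{marked set} is a pointed set $(U,0)$ with a further chosen element $u$, possibly equal to $0$.

\begin{lemma}\label{functor}
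For every $k\geq1$ there is a functor $M_k$ from marked sets to $\F$-vector spaces that preserves filtered colimits and $m$-fold extensions for $m\leq k$, but does not preserve $(k+1)$-fold extensions.
\end{lemma}
\begin{proof}
For an $m$-cube $W$ of vector spaces, let $H_j(W)$ be the homology of its total complex, with $W_S$ in degree $|S|$. Suppose that all proper faces of $W$ are extensions. The cycles of degree $m-1$ form $\partial_mW$, so $W$ is an extension if and only if $H_{m-1}(W)=0$. Also $H_j(W)=0$ for $j<m-1$, by induction and the long exact sequence of $W^+\to W^-$. In particular, an $m$-fold extension has $H_j=0$ for all $j<m$.

Next, let $E$ be a functor to Boolean rings that preserves surjections and turns double extensions into pushouts. It sends an $m$-fold extension to a cube of the form $(R/\sum_{i\notin S}J_i)_S$. The ideals of $R$ form a distributive lattice, so this cube is an extension by the Chinese Remainder Theorem.

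We construct such functors $E_k$, together with exact sequences
\[
0\to M_k\to E_k\to M_{k+1}\to0.
\]
Let $E_0$ be constant at $\F$. Let $M_0(U,u)$ be $\F$ if $u=0$, and zero otherwise. Let $E_1$ be the free Boolean ring on the pointed set $U$, into which $M_1$ embeds by $1\mapsto u$. Once $E_0,\dots,E_{k-1}$ are constructed, the long exact sequences give
\begin{equation}\label{dimshift}
H_{m-1}(M_kU)\cong H_{m-1-k}(M_0U)
\end{equation}
for every $m$-fold extension $U$ with $m\geq 1$. By induction on $m$, the functor $M_k$ thus preserves $m$-fold extensions for $m\leq k$. For $k\geq2$ we may therefore continue with $E_k=\mathrm{Sym}(M_k)/(v^2-v\mid v\in M_k)$, the free Boolean ring on the vector space $M_k$. Indeed, double extensions are pushouts, and left adjoints preserve these. All the functors involved preserve filtered colimits.

Finally, take the $(k+1)$-fold extension $U_S=\{0,1\}^S$, pointed by $(0,\dots,0)$ and marked by $(1,\dots,1)$. These points coincide only for $S=\varnothing$. Hence $H_k(M_kU)\cong H_0(M_0U)=\F$ by \eqref{dimshift}, and $M_kU$ is not an extension.
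\end{proof}

\begin{theorem}\label{finite}
For every $k\geq1$ there is a variety with a strongly Birkhoff subvariety whose tower has height exactly $k-1$.
\end{theorem}
\begin{proof}
Put $M=M_k$. For a marked $n$-cube $(U,u)$, let $Z(U,u)$ be the intersection of the kernels of the $n$ arrows leaving $M(U_n,u)$. Consider an $(n+1)$-fold extension $(U',u')\to(U,u)$ with $n\leq k$. Its proper faces are preserved by $M$. So its image is an extension if and only if
\begin{equation}\label{Zmap}
Z(U',u')\to Z(U,u)
\end{equation}
is surjective. By Lemma~\ref{functor}, this is always so for $n<k$, but not always for $n=k$.

\emph{The variety.} We form a split linear extension, in the sense of \cite{JP}, of the theory of pointed sets. For a pointed set $U$, put
\[
TU=\{(u,v)\mid u\in U,\ v\in M(U,u)\},
\]
with base point $(0,0)$ and projection $\pi\colon TU\to U$. The maps $u\mapsto(u,0)$ and $((u,v),v')\mapsto(u,v+M(\pi)v')$ make $T$ a finitary monad. Let $\Ac$ be its variety of algebras. For an algebra $\alpha\colon TX\to X$, write $x+v$ for $\alpha(x,v)$. The algebra laws say that $x+0=x$ and
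\[
(x+v)+M(\alpha)v'=x+(v+M(\pi)v')\qquad\text{for }v'\in M(TX,(x,v)).
\]
As $M(\alpha)$ and $M(\pi)$ are surjective, the pairs $(x,x+v)$ form an equivalence relation. It is a congruence, because the value of each operation is related to a fixed one of its arguments, or always to $0$.

Let $\Bc$ be the subvariety $x+v=x$, which is the category of pointed sets. Then the $L$-class of $x$ is $x+M(X,x)$. Since $M$ preserves surjections, $\Bc$ is strongly Birkhoff. In a free algebra $TU$ we have $\eta=\pi$. So in free algebras, and hence in projective ones,
\begin{equation}\label{stab}
x+v=x+v'\iff M(\eta)v=M(\eta)v'.
\end{equation}

\emph{Condition $(C_n)$ holds for $n<k$.} We use induction on $n$. Let $h\colon P\to A$ be as in $(C_n)$, and let $z\in P_n$. By \eqref{stab}, the $K(P)$-class of $z$ consists of the $z+v$ with $M(\eta)v\in Z(IP,\eta z)$. By Lemma~\ref{horn} and \eqref{Zmap}, the space $Z(P,z)$ maps onto $Z(IP,\eta z)$. So the class is $z+Z(P,z)$. By \eqref{Zmap} again, its image under $h$ is $h(z)+Z(A,h(z))$. This depends only on $h(z)$, as required.

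\emph{Condition $(C_k)$ fails.} Choose an extension $(U',u')\to(U,u)$ of $k$-fold extensions for which \eqref{Zmap} is not surjective. The cube $A=TU$ is a $k$-fold extension: to lift a compatible family, lift its first coordinates, and then its second coordinates using Lemma~\ref{functor}. Its vertices are free.

Regard $U$ and $U'$ as cubes in $\Bc$, and choose an extension $P\to A\times_UU'$ with $P$ projective. The composite $h\colon P\to A$ is an extension, and it has a section $\sigma$ by Lemma~\ref{proj}. Put $x=(u,0)$, and choose $z\in P_k$ over $(x,u')$. Then $h(z)=x=h(\sigma x)$. The $K(P)$-class of $\sigma x$ maps onto the $K(A)$-class of $x$, which is $\{u\}\times Z(U,u)$. But $P\to U'$ factors through $IP$. So the $K(P)$-class of $z$ maps to pairs whose second coordinate lies in the image of \eqref{Zmap}. The two images differ.
\end{proof}

\section{The higher Hopf formulae}

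In this section $\Ac$ is a variety of many-sorted algebras, $\Ec$ has enough projectives, and the tower is infinite. These assumptions pass to $\Arr\Ac$, $\Ec^1$ and $\Bc_1$. By Proposition~\ref{onestep}, Proposition~\ref{symmetry} is available.

\begin{definition}
Let $X\in\Ec^-$, $b\in X$ and $n\geq1$. An \emph{$n$-fold presentation} of $(X,b)$ is an $n$-fold extension $P$ with terminal vertex $X$ and all other vertices projective, together with an element $x\in P_n$ over $b$. Morphisms are to preserve the chosen element and to be the identity on $X$. The \emph{Hopf formula} of $(P,x)$ is the pointed set
\[
\Delta_n(P,x)=[x]_{K(P)}\big/L^n(P).
\]
\end{definition}

\begin{theorem}\label{invariance}
Any two $n$-fold presentations of $(X,b)$ are connected by a zigzag of morphisms of presentations, each of which induces a bijection on $\Delta_n$.
\end{theorem}
\begin{proof}
Let $n=1$. Covering the pullback of two presentations by a projective, we reduce to presentations $(p\colon P\to X,x)$ and $(ph\colon Q\to X,z)$, where $h$ is an extension and $h(z)=x$. The induced map on $\Delta_1$ is surjective, by the lifting property of $L$.

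For injectivity, let $z',z''$ lie in the $K$-class of $z$, with $(h(z'),h(z''))\in L^1(p)$. Lift along the double extension $(h,1_X)$ to find $y$ with $(z',y)\in L^1(ph)$ and $h(y)=h(z'')$. Then $(y,z'')$ lies in $L(Q)\cap R[h]$, which equals $L^1(h)$ by Proposition~\ref{onestep}. Since $L^1(h)\leq L^1(ph)$, we conclude that $(z',z'')\in L^1(ph)$.

Now let $n\geq2$, and assume the result for $n-1$ and all $\Ac$, $\Ec$ and $\Bc$. Here we follow \cite{Ev}. An $n$-fold presentation $P$ of $X$ is an $(n-1)$-fold presentation of the arrow $P_{\{0\}}\to X$ with respect to $\Bc_1$. The two Hopf formulae agree. Their denominators are equal by definition. Their numerators are equal because $p_0$ has a projective codomain, so that $L^1(p_0)=L(P_n)\cap R[p_0]$. By induction, two presentations are thus connected as required if they share the arrow $P_{\{0\}}\to X$ and the image in $P_{\{0\}}$ of the chosen element. By Proposition~\ref{symmetry}, the same holds in direction $1$.

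Given $(P,x)$ and $(Q,y)$, use Lemma~\ref{limits} to build a presentation $R$ with $R_{\{0\}}=P_{\{0\}}$ and $R_{\{1\}}=Q_{\{1\}}$. As $R_n\to P_{\{0\}}\times_XQ_{\{1\}}$ is surjective, we can choose its element over the images of $x$ and $y$. Then $R$ is connected to both $P$ and $Q$.
\end{proof}

Let $\Ac$ now be one-sorted, and let $\Ec$ consist of all surjections. A \emph{resolution} of $X$ is a simplicial algebra $F$ with projective terms, together with a morphism $F\to X$ that is a trivial Kan fibration. Resolutions exist, and $IF$ is the value at $X$ of Quillen's derived functor of $I$ \cite[Chapter II]{Qu}.

\begin{theorem}\label{derived}
Let $F$ be a resolution of $X$, and let $x_0\in F_0$ lie over $b$. For $n\geq1$ and any $n$-fold presentation $(P,x)$ of $(X,b)$, there is a pointed bijection
\[
\Delta_n(P,x)\cong\pi_n(IF,\eta x_0).
\]
\end{theorem}
\begin{proof}
Put $F_{-1}=X$. The face maps make $S\mapsto F_{|S|-1}$ into an $n$-cube $F^{(n)}$. Its comparisons send a simplex to its boundary, so $F^{(n)}$ is a presentation by Lemma~\ref{limits} (compare \cite{EGoV}). By Theorem~\ref{invariance} we may assume that $P=F^{(n)}$, and that $x$ is the degenerate simplex on $x_0$.

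We claim that $\eta\colon F\to IF$ is a Kan fibration. Consider a horn $\Lambda^m_j\to F$ with a filler $c\in IF_m$. Choose a filler $x'\in F_m$ of the horn, and an element $y\in F_m$ over $c$. Then $d_ix'\rL d_iy$ for $i\neq j$. The face of $F^{(m+1)}$ on the sets containing $j$ is projective, and its initial arrows are the $d_i$ with $i\neq j$. So Lemma~\ref{horn} provides a filler over $c$. As $F$ is a Kan complex and $\eta$ is surjective, $IF$ is a Kan complex too. Let $\Phi$ be the fibre over $\eta x_0$.

Read in its last direction, $F^{(n+1)}$ is an extension $P'\to F^{(n)}$ with initial component $d_n$. Here $P'$ is projective, so $L^n(P')=K(P')$. Lifting at $s_{n-1}y$, we see that $(y,y')\in L^n(F^{(n)})$ if and only if there is a $z\in F_n$ with
\[
z\rL s_{n-1}y,\qquad d_iz=d_is_{n-1}y\quad(i<n),\qquad d_nz=y'.
\]
For simplices of $\Phi$, this is homotopy relative to the boundary.

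If $n\geq2$, the class $[x]_K$ consists of the $(n-1)$-simplices of $\Phi$ with all faces at the base point. Hence $\Delta_n=\pi_{n-1}(\Phi,x_0)$. If $n=1$, then $\Delta_1$ is the fibre of $\pi_0\Phi\to\pi_0F=X$ over $b$. In both cases the homotopy sequence of the fibration gives the result, since $\pi_iF=0$ for $i\geq1$.
\end{proof}

Combining this with Example~\ref{solvable} and Theorem~\ref{modular}, we obtain:

\begin{corollary}
Let $I$ be the abelianization functor of a congruence modular variety. For any $n$-fold presentation $(P,x)$ of $(X,b)$,
\[
\pi_n(IF,\eta x_0)\cong[x]_{[\one,\one]\cap\theta_n}\Big/\bigvee[\theta_{S_1},\dots,\theta_{S_k}].
\]
\end{corollary}

For groups, the left hand side is $H_{n+1}(X,\Z)$, as in \cite{BE}.

For racks the invariant is a homotopy group of the \emph{rack space} $BX$. This space has one $m$-cube for each element of $X^m$, and $\pi_1BX=G(X)$. It is aspherical when $X$ is free \cite[Proposition 5.1, Theorem 5.13 and the remark following it]{FRS}.

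\begin{corollary}\label{rackhopf}
Let $n\geq2$, and let $(P,x)$ be an $n$-fold presentation of a rack $X$. There is an isomorphism of groups
\[
\pi_n(BX)\cong\frac{\bigcap_{i<n}\ker G(p_i)}{N(P)}.
\]
\end{corollary}
\begin{proof}
The action of $G$ on a projective rack is free. So $g\mapsto x\cdot g$ identifies $\bigcap_i\ker G(p_i)$ with $[x]_{K(P)}$. By Proposition~\ref{rackcentral}, it identifies the quotient above with $\Delta_n(P,x)$, naturally in $(P,x)$. The zigzags of Theorem~\ref{invariance} therefore induce group isomorphisms, and we may take $P=F^{(n)}$. The same map identifies the simplicial group $G(F)$ with $\Phi$. By the previous proof, the quotient is $\pi_{n-1}G(F)$.

The rest is a resolution argument of the kind used for homology in \cite{Sz}. Each $F^m\to X^m$ is a weak equivalence. Homotopy colimits commute with one another, so $\operatorname{hocolim}_jBF_j\simeq BX$. Each $F_j$ is a retract of a free rack, so $BF_j$ is aspherical. It is thus naturally equivalent to the classifying space of $G(F_j)$. Hence $BX$ is equivalent to the classifying space of the simplicial group $G(F)$, and $\pi_nBX\cong\pi_{n-1}G(F)$.
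\end{proof}

\begin{example}
For the one-element rack we have $BX\simeq\Omega S^2$ \cite[Theorem 5.12]{FRS}. Its $n$-th Hopf formula is therefore $\pi_{n+1}(S^2)$, for $n\geq2$.

For $n=2$ this can be seen by hand. Take $P_{\{0\}}=P_{\{1\}}=\Z$, the free rack on one generator. Let $P_2$ be free on generators $u_j$ that map to $(0,j)\in\Z\times\Z$. The numerator consists of the elements of degree zero. The group $G(P_2)/N(P)$ is abelian, with generators $u_j$ and relations $u_{j+1}-2u_j+u_{j-1}=0$. Its part of degree zero is $\Z=\pi_3(S^2)$.
\end{example}

\begin{thebibliography}{99}\small

\bibitem{Barr} M.~Barr, \emph{Exact categories}, Lecture Notes in Math. 236, Springer, 1971, 1--120.

\bibitem{BG} D.~Bourn and M.~Gran, \emph{Categorical aspects of modularity}, Fields Inst. Commun. 43 (2004), 77--100.

\bibitem{BE} R.~Brown and G.~J. Ellis, \emph{Hopf formulae for the higher homology of a group}, Bull. London Math. Soc. 20 (1988), 124--128.

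\bibitem{CJKP} A.~Carboni, G.~Janelidze, G.~M. Kelly and R.~Par\'e, \emph{On localization and stabilization for factorization systems}, Appl. Categ. Structures 5 (1997), 1--58.

\bibitem{Eis} M.~Eisermann, \emph{Quandle coverings and their Galois correspondence}, Fund. Math. 225 (2014), 103--167.

\bibitem{Ev} T.~Everaert, \emph{Higher central extensions and Hopf formulae}, J. Algebra 324 (2010), 1771--1789.

\bibitem{EvM} T.~Everaert, \emph{Higher central extensions in Mal'tsev categories}, Appl. Categ. Structures 22 (2014), 961--979.

\bibitem{EGoV} T.~Everaert, J.~Goedecke and T.~Van~der Linden, \emph{Resolutions, higher extensions and the relative Mal'tsev axiom}, J. Algebra 371 (2012), 132--155.

\bibitem{EGV} T.~Everaert, M.~Gran and T.~Van~der Linden, \emph{Higher Hopf formulae for homology via Galois Theory}, Adv. Math. 217 (2008), 2231--2267.

\bibitem{EV} T.~Everaert and T.~Van~der Linden, \emph{A note on double central extensions in exact Maltsev categories}, Cah. Topol. G\'eom. Diff\'er. Cat\'eg. 51 (2010), 143--153.

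\bibitem{FRS} R.~Fenn, C.~Rourke and B.~Sanderson, \emph{The rack space}, Trans. Amer. Math. Soc. 359 (2007), 701--740.

\bibitem{FM} R.~Freese and R.~McKenzie, \emph{Commutator theory for congruence modular varieties}, Cambridge Univ. Press, 1987.

\bibitem{Gran} M.~Gran, \emph{Applications of categorical Galois theory in universal algebra}, Fields Inst. Commun. 43 (2004), 243--280.

\bibitem{GR} M.~Gran and V.~Rossi, \emph{Galois theory and double central extensions}, Homology Homotopy Appl. 6 (2004), 283--298.

\bibitem{Gumm} H.~P. Gumm, \emph{Geometrical methods in congruence modular algebras}, Mem. Amer. Math. Soc. 45 (1983), no.~286.

\bibitem{Jan} G.~Janelidze, \emph{What is a double central extension? (The question was asked by Ronald Brown)}, Cah. Topol. G\'eom. Diff\'er. Cat\'eg. 32 (1991), 191--201.

\bibitem{JK} G.~Janelidze and G.~M. Kelly, \emph{Galois theory and a general notion of central extension}, J. Pure Appl. Algebra 97 (1994), 135--161.

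\bibitem{JP} M.~Jibladze and T.~Pirashvili, \emph{Cohomology of algebraic theories}, J. Algebra 137 (1991), 253--296.

\bibitem{Mo1} A.~Moorhead, \emph{Higher commutator theory for congruence modular varieties}, J. Algebra 513 (2018), 133--158.

\bibitem{Mo2} A.~Moorhead, \emph{Supernilpotent Taylor algebras are nilpotent}, Trans. Amer. Math. Soc. 374 (2021), 1229--1276.

\bibitem{Mo3} A.~Moorhead, \emph{Higher Kiss terms}, arXiv:2006.06845.

\bibitem{Qu} D.~Quillen, \emph{Homotopical algebra}, Lecture Notes in Math. 43, Springer, 1967.

\bibitem{Ren1} F.~Renaud, \emph{Higher coverings of racks and quandles -- Part I}, arXiv:2007.03385.

\bibitem{Ren2} F.~Renaud, \emph{Higher coverings of racks and quandles -- Part II}, arXiv:2101.01957.

\bibitem{RV} F.~Renaud and T.~Van~der Linden, \emph{A symmetric approach to higher coverings in categorical Galois theory}, Appl. Categ. Structures 31 (2023); arXiv:2206.00949.

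\bibitem{RoV1} D.~Rodelo and T.~Van~der Linden, \emph{Higher central extensions via commutators}, Theory Appl. Categ. 27 (2012), 189--209.

\bibitem{RoV2} D.~Rodelo and T.~Van~der Linden, \emph{Higher central extensions and cohomology}, Adv. Math. 287 (2016), 31--108.

\bibitem{Sz} M.~Szymik, \emph{Quandle cohomology is a Quillen cohomology}, Trans. Amer. Math. Soc. 371 (2019), 5823--5839.

\end{thebibliography}

\end{document}
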